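\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}

\begin{document}

\title{Nonlinear fragmentation of giant vortices in dilute Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a giant vortex in a nonrotated harmonic trap breaks into as many fragments as the angular-momentum quantum number $l$ of the Bogoliubov mode that drives its splitting. The result holds for the full Gross-Pitaevskii equation in two and three dimensions, for large winding numbers $\kappa$ and interaction strengths up to a small multiple of $\sqrt\kappa$. Generic weak noise selects $l\sim2\sqrt{\kappa\ln\varphi}\approx1.387\sqrt\kappa$, where $\varphi$ is the golden ratio, so the number of fragments is unbounded. We follow the solution until a third of the atoms have left the initial state. The cloud then has $l$ vortex-free fragments, resolved at half of the peak density and flanked by $2l$ singly quantized vortices.
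\end{abstract}

\maketitle

\section{Introduction}

Quantized vortices have been a central subject in the physics of dilute Bose-Einstein condensates since their first observation in these gases~\cite{Matthews,Fetter}. Vortices with a winding number $\kappa\ge2$ can be imprinted topologically~\cite{Leanhardt}, and the proposed vortex pump could make $\kappa$ very large~\cite{pump}. In a harmonic trap such states are usually dynamically unstable~\cite{Pu,Kollar} and split.

Kuopanportti and M\"ott\"onen~\cite{KM} simulated the splitting for $\kappa\le50$. They found vortex-free fragments separated by vortex sheets. The number of fragments equaled the quantum number $l$ of the driving Bogoliubov mode, even though the fragments appear only after the Bogoliubov approximation has failed. Noise produced two-, three-, and fourfold patterns. Later simulations reached tenfold patterns~\cite{Li}. R\"abin\"a \emph{et al.}~\cite{Rabina} surveyed three-dimensional traps, showed that the numerical grid can bias the observed symmetry, and found intertwined vortices in prolate clouds.

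A related system is a straight condensate strip in the lowest Landau level (LLL). Its spectrum was derived by Sinha and Shlyapnikov~\cite{Sinha}. Mukherjee \emph{et al.}~\cite{Mukherjee} observed and simulated its breakup into droplets, and gave the wave number and rate of its fastest mode. Rigorous work has established the instability of multiquantum vortices in the LLL equation~\cite{GGT}, the linear stability properties of LLL lattices on strips~\cite{GST}, and averaging over Landau levels on finite time intervals~\cite{FMS}. To our knowledge, the formation of fragments has been established only by simulation or experiment.

Here we prove it for the trapped Gross-Pitaevskii (GP) equation, starting from arbitrarily weak noise and with no symmetry imposed. The result applies at every fixed atom number once $\kappa$ is large enough. The main new ingredient is an explicit trapping region that controls all the angular harmonics up to an amplitude of order one. The constants in the linear spectrum are those of Refs.~\cite{Sinha,Mukherjee}. We also use two standard devices: the bootstrap from linear to nonlinear instability~\cite{GuoStrauss} and the division of a flow into a few modes and a controlled tail~\cite{ZM}.

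Section~\ref{sc:theory} introduces the model and its large-$\kappa$ limit. Section~\ref{sc:results} states and proves the theorem, and Sec.~\ref{sc:discussion} discusses its scope.

\section{\label{sc:theory}Theory and methods}

In radial oscillator units, the zero-temperature GP equation is
\begin{equation}\label{eq:GP}
i\partial_t\Psi=\left[-\tfrac12\nabla^2+\tfrac12(r^2+\nu^2z^2)+g|\Psi|^2\right]\Psi,\qquad g>0.
\end{equation}
The aspect ratio $\nu>0$ is arbitrary but fixed. Omitting $z$ gives the pancake model of Ref.~\cite{KM}, and we treat both cases together. The vortex is the stationary state $\Phi=fe^{i\kappa\phi}$ with $f\ge0$ and $\|\Phi\|_2=1$. Constants $C$ may change from line to line and may depend on $\nu$, but not on $\kappa$, $l$, or $g$.

Let $K$ be the single-particle Hamiltonian minus $L_z$ and minus the zero-point energy. Then $K\ge0$, and its kernel, the LLL, is spanned by
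\[
e_m=(\pi m!)^{-1/2}r^me^{im\phi-r^2/2}Z(z),\qquad m\ge0,
\]
where $Z$ is the axial ground state. The rest of the spectrum lies above a fixed gap. We write $\Pi$ for the LLL projector and $Q=1-\Pi$. Set
\[
I=\int|e_\kappa|^4\sim{\rm const}/\sqrt\kappa,\qquad \epsilon=gI,\qquad \tau=\epsilon t,\qquad {\cal N}(\psi)=I^{-1}|\psi|^2\psi.
\]
In the frame rotating at the radial trap frequency, and after removal of a global phase, Eq.~(\ref{eq:GP}) becomes
\begin{equation}\label{eq:rot}
i\partial_\tau\psi=(K/\epsilon-\lambda)\psi+{\cal N}(\psi).
\end{equation}
The constant $\lambda$ is chosen so that $\Phi$ is an equilibrium.

Let $\psi_m$ be the component of $\psi$ with angular momentum $m$. We use the space $X$ with norm
\[
\|\psi\|=\sum_{m\in\mathbb Z}\|(K+h_m)\psi_m\|_2,\qquad h_m=1+(m-\kappa)^2/\kappa.
\]
It contains all smooth, rapidly decreasing functions, and $e^{-itK}$ is an isometry on it.

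\begin{lemma}\label{lem:norm}
For large $\kappa$,
\[
\|\psi\|_\infty\le C\kappa^{-1/4}\|\psi\|,\qquad I^{-1}\|\psi^{(1)}\psi^{(2)}\bar\psi^{(3)}\|\le C\prod_i\|\psi^{(i)}\|.
\]
\end{lemma}

\begin{proof}
It suffices to consider functions of definite angular momentum. Let $m\ge\kappa/2$. In two dimensions,
\[
2\langle\psi,(K+1)\psi\rangle=\|\partial_r\psi\|_2^2+\|(m/r-r)\psi\|_2^2,\qquad \frac1r\le\frac{1+|m/r-r|}{\sqrt m}.
\]
Hence $|\psi|^2\le\pi^{-1}\|\psi/r\|_2\|\partial_r\psi\|_2\le C\kappa^{-1/2}\langle\psi,(K+1)\psi\rangle$. In three dimensions, apply this at fixed $z$ and then use the Sobolev inequality in $z$.

If $m<\kappa/2$, then $h_m>\kappa/4$. By the diamagnetic inequality, the kernel of $e^{-tK}$ is at most $e^{Ct}$ times the free heat kernel. The diagonal of $(K+h_m)^{-2}$ is therefore at most $Ch_m^{-1/2}$ in both dimensions. This proves the first bound.

The weight of the product is at most $3\sum_ih_{m_i}$. The covariant gradient ${\bf D}=\nabla-ir\hat{\boldsymbol\phi}$ obeys the Leibniz rule on this product. Moreover,
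\[
\|{\bf DD}\psi\|_2+\|z^2\psi\|_2\le C\|(K+1)\psi\|_2,\qquad \|{\bf D}\psi\|_4^2\le C\|\psi\|_\infty\|{\bf DD}\psi\|_2.
\]
Thus the norm of the product is at most $C\sum_i\|\psi^{(i)}\|\prod_{j\ne i}\|\psi^{(j)}\|_\infty$. The first bound and $I^{-1}\le C\sqrt\kappa$ give the second.
\end{proof}

Equation~(\ref{eq:rot}) is consequently locally well posed in $X$, uniformly in $\kappa$ and $\epsilon$. For small $\epsilon$, the equations
\[
Q\Phi=\epsilon K^{-1}Q[\lambda\Phi-{\cal N}(\Phi)],\qquad \lambda=\langle e_\kappa,{\cal N}(\Phi)\rangle/\langle e_\kappa,\Phi\rangle,\qquad\|\Phi\|_2=1
\]
can be solved by contraction for a real profile $f$. The solution is analytic in $\epsilon$, and
\begin{equation}\label{eq:Phi}
\|\Phi-e_\kappa\|+|\lambda-1|\le C\epsilon.
\end{equation}
Since $\epsilon\lambda$ lies below the gap, $\Phi$ is the ground state of $K+g|\Phi|^2$ at angular momentum $\kappa$. Thus $f\ge0$, and this is the unique such state because the energy is strictly convex in $f^2$.

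The Bogoliubov generator ${\cal L}$ is the linearization of Eq.~(\ref{eq:rot}) at $\Phi$. It preserves the sector $l\ge0$ of perturbations $ue^{i(\kappa+l)\phi}+\bar ve^{i(\kappa-l)\phi}$, in which
\begin{equation}\label{eq:bogo}
i\partial_\tau\begin{pmatrix}u\\v\end{pmatrix}=
\begin{pmatrix}K_+/\epsilon+2W-\lambda&W\\-W&-K_-/\epsilon-2W+\lambda\end{pmatrix}
\begin{pmatrix}u\\v\end{pmatrix}.
\end{equation}
Here $W=f^2/I$, and $K_\pm$ is $K$ at angular momentum $\kappa\pm l$.

The following constants recur below:
\[
s=\frac1\varphi=\frac{\sqrt5-1}2,\qquad k_*=2\sqrt{\ln\varphi}=1.38739\ldots,\qquad\gamma_*=s^{5/2}=0.30028\ldots.
\]
Note that $s^2+s=1$ and $s=e^{-k_*^2/4}$. We shall consider the limit
\begin{equation}\label{eq:limit}
\kappa\to\infty,\qquad\epsilon\to0,\qquad l/\sqrt\kappa\to k_*,
\end{equation}
with no relation between the three rates. For a sequence $a=(a_j)_{j\in\mathbb Z}$, let $\iota a=\sum_ja_je_{\kappa+jl}$, omitting negative indices of $e$. The map $\iota$ is uniformly bounded into $X$ from the space $Y$ with norm $\sum_j(1+j^2)|a_j|$. With $\alpha_n=s^{n^2/2}$, define
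\[
P_n(a,a')=\sum_j\alpha_{n-2j}a_ja'_{n-j},\qquad P_n(a)=P_n(a,a),\qquad N_j(a)=\sum_n\alpha_{n-2j}P_n(a)\bar a_{n-j}.
\]
The limiting dynamics is the LLL equation on a periodic strip,
\begin{equation}\label{eq:strip}
i\dot a_j=N_j(a)-a_j.
\end{equation}
It conserves $M=\sum|a_j|^2$ and $H=\sum|P_n|^2$, and it preserves the symmetry $a_j=a_{-j}$. Because $\|N(a)\|_Y\le C\|a\|_\infty^2\|a\|_Y$, its solutions are global in $Y$. The vortex corresponds to the unit sequence ${\bf1}_0$.

\begin{lemma}\label{lem:approx}
Fix a solution $a(\tau)\in Y$ of Eq.~(\ref{eq:strip}), and let $\psi$ solve Eq.~(\ref{eq:rot}) with $\psi(0)=\iota a(0)$. In the limit (\ref{eq:limit}), $\|\psi(\tau)-\iota a(\tau)\|\to0$ uniformly on bounded intervals.
\end{lemma}

\begin{proof}
For $m_1+m_2=m_3+m_4=n$, direct integration gives
\[
I^{-1}\int e_{m_1}e_{m_2}\bar e_{m_3}\bar e_{m_4}=2^{2\kappa-n}\binom n{m_1}^{1/2}\binom n{m_3}^{1/2}\binom{2\kappa}\kappa^{-1}.
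\]
By the de Moivre--Laplace formula, $\|\Pi{\cal N}(\iota a)-\iota N(a)\|\to0$ for finitely supported $a$. Lemma~\ref{lem:norm} extends this convergence uniformly to compact subsets of $Y$. Hence $\iota a-\epsilon K^{-1}Q{\cal N}(\iota a)$ solves Eq.~(\ref{eq:rot}) with a residual that tends to zero in $X$. Duhamel's formula and Gronwall's inequality finish the proof.
\end{proof}

\section{\label{sc:results}Results}

Let $n_{\max}$ be the peak density. A \emph{fragment} is a connected component of the set $\{|\Psi|^2>n_{\max}/2\}$ on which the density reaches $0.9\,n_{\max}$. The second level prevents ripples of the half-maximum contour from being counted. A \emph{singly quantized vortex} is a small disk around which the phase winds by $2\pi$. In three dimensions, these notions refer to a plane of constant $z$.

\begin{theorem}
There are $\kappa_0,g_0,\delta_0>0$ such that the following holds for $\kappa\ge\kappa_0$ and $0<g\le g_0\sqrt\kappa$.

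(A) Each sector with $|l/\sqrt\kappa-k_*|\le\delta_0$ contains a simple growing mode, and the largest growth rate is attained among these modes. For each $\kappa$ and all but finitely many $g$, it is attained at a single value $l_{\rm dom}$. Furthermore, $l_{\rm dom}/\sqrt\kappa\to k_*$ as $\kappa\to\infty$ and $g/\sqrt\kappa\to0$.

(B) Let $\Psi$ solve Eq.~(\ref{eq:GP}) with $\Psi(0)=\Phi+\eta\chi_0$. Assume one of the following:
\begin{itemize}
\item[(a)] $\chi_0$ is the fastest growing mode of any sector with $|l/\sqrt\kappa-k_*|\le\delta_0$;
\item[(b)] $g$ is not one of the exceptional values in (A), $l=l_{\rm dom}$, and $\chi_0$ is any element of $X$ outside a closed real subspace of codimension two.
\end{itemize}
Then for every sufficiently small $\eta>0$ there is a time at which:
\begin{itemize}
\item[(i)] The density is below $n_{\max}/2$ along $l$ equally spaced rays from the trap center.
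\item[(ii)] There are exactly $l$ fragments, one between each pair of adjacent rays.
\item[(iii)] No fragment contains or encloses a zero of $\Psi$.
\item[(iv)] The zeros in the annulus $|r-\sqrt\kappa|\le(\ln6)/k_*$ lie in $2l$ singly quantized vortices, $l$ on each side of the circle $r=\sqrt\kappa$.
\item[(v)] The population of the initial state is below $0.67$.
\end{itemize}
In three dimensions, (i)--(iv) hold in every plane with $|z|\le\nu^{-1/2}$, with the same rays and disks.
\end{theorem}

We first determine the spectrum, then follow the nonlinear orbit of Eq.~(\ref{eq:strip}), and then read off its shape. Finally we return to the GP equation.

\emph{Spectrum.} For $k\ge0$ and $\sigma=e^{-k^2/4}$, the Bogoliubov matrix of the strip~\cite{Sinha} and its growth rate are
\[
{\sf B}(k)=\begin{pmatrix}2\sigma-1&\sigma^2\\-\sigma^2&1-2\sigma\end{pmatrix},\qquad
\gamma(k)=\re\sqrt{(1-\sigma)^2(\sigma^2+2\sigma-1)}.
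\]
The rate has its unique maximum $\gamma_*$ at $k_*$. There the growing eigenvector corresponds to the sequence
\[
\zeta=e^{i\theta_*}({\bf1}_1+{\bf1}_{-1}),\qquad e^{-2i\theta_*}=-s+i\sqrt s,\qquad-\pi/2<\theta_*<-\pi/4.
\]

\begin{lemma}\label{lem:spec}
Given a small $\delta>0$, let $\kappa$ be large and $\epsilon$ small.
\begin{itemize}
\item[(a)] In every sector, $\|e^{\tau{\cal L}}\|\le C_\delta e^{[\gamma(l/\sqrt\kappa)+\delta]\tau}$ for $\tau\ge0$.
\item[(b)] If $l/\sqrt\kappa$ lies in a small fixed neighborhood of $k_*$, the sector has a simple mode $\xi$ with growth rate $\gamma_l$, where $|\gamma_l-\gamma(l/\sqrt\kappa)|\le\delta$. The rest of the sector grows at most as $e^{\delta\tau}$. With suitable normalization, $\|\xi-\iota\zeta\|\to0$ in the limit (\ref{eq:limit}).
\item[(c)] For fixed $\kappa$, these rates are pairwise distinct except at finitely many $\epsilon$.
\end{itemize}
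\end{lemma}

\begin{proof}
By Lemma~\ref{lem:norm}, all the operators $W$ in Eq.~(\ref{eq:bogo}) are uniformly bounded. Remove $QW\Pi$ and $\Pi WQ$ from the diagonal entries, and $W'=W-\Pi W\Pi$ from the off-diagonal ones. In the interaction picture with respect to ${\rm diag}(K_+,-K_-)$, each removed term has a bounded antiderivative in $t$. For the diagonal terms this follows from the boundedness of $K^{-1}Q$. For $e^{itK_+}W'e^{itK_-}$, an antiderivative is
\[
-ie^{itK_+}\left(\int_0^\infty e^{-t'K_+}W'e^{-t'K_-}\,dt'\right)e^{itK_-},
\]
where the integral converges because of the gap. One integration by parts in Duhamel's formula now shows that the removal changes the propagator by $O(\epsilon)$ on bounded $\tau$ intervals.

The remaining dynamics decouples. On the range of $Q$ it is generated by the self-adjoint operators $\pm[K/\epsilon+Q(2W-\lambda)Q]$. It conserves $\|[K+h_m+\epsilon Q(2W-\lambda)Q]\,\cdot\,\|_2$, so its norm is $1+O(\epsilon)$ at all times. In the LLL, Eq.~(\ref{eq:Phi}) gives, up to $O(\epsilon)$, the matrix
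\[
\begin{pmatrix}2c_+-1&d\\-d&1-2c_-\end{pmatrix},\qquad
c_\pm=2^{\mp l}\frac{\binom{2\kappa\pm l}{\kappa}}{\binom{2\kappa}\kappa},\qquad d^2=\frac{\binom{2\kappa}{\kappa+l}}{\binom{2\kappa}\kappa}.
\]
For $l>\kappa$ the second component is absent, and we set $c_-=d=0$. The numbers $c_\pm$ and $d$ are nonincreasing in $l$, and they tend to $\sigma$ and $\sigma^2$ when $l/\sqrt\kappa\to k$. By monotonicity, the matrix approaches ${\sf B}(l/\sqrt\kappa)$ uniformly in $l$.

Since ${\sf B}^2$ is a scalar, $\|e^{-i\tau{\sf B}(k)}\|\le C(1+\tau)e^{\gamma(k)\tau}$. Choose $\tau_0$ with $C(1+\tau_0)+2\le e^{\delta\tau_0}$. Iterating the propagator over time $\tau_0$ proves (a). Near $k_*$, the decoupled propagator is the direct sum of a simple eigenvalue $e^{\gamma(k)\tau_0}$ and a power-bounded operator. Perturbation of its resolvent proves (b).

For (c), fix $\kappa$. Each $\gamma_l$ is analytic in $\epsilon>0$, and as $\epsilon\to0$ its square tends to
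\[
G_l=d^2-(c_++c_--1)^2.
\]
It suffices to show that these rational numbers are distinct. A power of two dividing $\binom nm$ is at most $n$. Thus $c_+$, $c_-$, and $d^2$ have $2$-adic valuations $-l$, $l$, and $0$, up to $O(\ln\kappa)$. It follows that $G_l+c_+(l)^2$ has valuation at least $-l-O(\ln\kappa)$.

For $l<l'$, however, $c_+(l)^2-c_+(l')^2$ has valuation at most $-2l+O(\ln^2\kappa)$. This is immediate if the two terms have different valuations. Otherwise $l'-l=O(\ln\kappa)$, and the bound follows because $c_+(l')/c_+(l)<1$ is a ratio of integers not exceeding $(3\kappa)^{l'-l}$. Since $2l-l'$ is of order $\sqrt\kappa$, we conclude that $G_l\ne G_{l'}$.
\end{proof}

\emph{Nonlinear orbit.} The next lemma is the core of the argument.

\begin{lemma}\label{lem:trap}
For every small $\vartheta>0$ there are a solution $a^\vartheta$ of Eq.~(\ref{eq:strip}), with $a_j=a_{-j}$ and $M=1$, and a time $\tau_\vartheta$ such that
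\begin{equation}\label{eq:apriori}
a^\vartheta(0)={\bf1}_0+\vartheta\zeta+O(\vartheta^2),\qquad\|a^\vartheta(\tau)-{\bf1}_0\|_Y\le C\vartheta e^{\gamma_*\tau}\le C'\quad(0\le\tau\le\tau_\vartheta).
\end{equation}
The constants are independent of $\vartheta$. At time $\tau_\vartheta$, the ratios $b_j=a_j/a_0$ satisfy
\begin{equation}\label{eq:final}
b_1=\tfrac12e^{i\theta},\qquad-\tfrac\pi3\le\theta\le-\tfrac\pi4,\qquad|b_2|\le0.13,\qquad|b_j|\le0.025\quad(j\ge3).
\end{equation}
\end{lemma}

\begin{proof}
Let a prime denote $|a_0|^{-2}d/d\tau$. Then
\[
ib_j'=N_j-b_jN_0,
\]
where $N_j$ is evaluated on the sequence $(b_j)$. We abbreviate
\[
b=b_1=\rho e^{i\theta},\quad c=b_2=wb^2,\quad T^2=\sum_{j\ge3}|b_j|^2,\quad E=e^{-2i\theta}=E_1+iE_2,\quad F=s^2+2s^5E.
\]
With $w_0=0.3-0.1i$, consider the region
\begin{equation}\label{eq:region}
0<\rho\le\tfrac12,\qquad-s\le E_1\le0<E_2,\qquad|w-w_0|\le0.2,\qquad T\le0.2\rho^3.
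\end{equation}
In this region $|w|\le0.52$, $\im w\ge-0.3$, and $s^2E_2\ge\gamma_*$. We show that a solution on the level set $H=M^2$ can leave it only through $\rho=1/2$.

\emph{Step 1: Remainders.} Split the sequence into $b^\lo$, with $|j|\le2$, and $b^\hi$, with $|j|\ge3$. The nonzero $P_n^\lo=P_{-n}^\lo=P_n(b^\lo)$ are
\[
P^\lo_0=1+2s^2b^2+2s^8c^2,\quad P^\lo_1=2\sqrt s\,b(1+s^4c),\quad P^\lo_2=b^2+2s^2c,\quad P^\lo_3=2\sqrt s\,bc,\quad P^\lo_4=c^2.
\]
With $R_j=N_j-N_j(b^\lo)$, this gives
\begin{align}
N_0&=1+2s^2b^2(1+\bar c)+4s\rho^2(1+s^4c)+4s^4|c|^2+2s^8c^2+R_0,\label{eq:N0}\\
N_1/b&=2s|1+s^4c|^2+2s|c|^2+(1+2s^4)\rho^2+s^2E(1+2c+2s^8c^2)+R_1/b,\label{eq:N1}\\
N_2&=Fb^2+[2s^4+2(s+s^9)\rho^2+|c|^2]c+s^8P_0^\lo\bar c+R_2.\label{eq:N2}
\end{align}
In the region, $|b_j|\le B_{|j|}$, where $B_0=1$, $B_1=0.5$, $B_2=0.13$, and $B_j=0.025$ for $j\ge3$. Inserting these majorants in the definition of $P_n$ gives $|P^\lo_n|\le p_n$ and $|P_n-P^\lo_n|\le q_n$. The following table lists upper bounds.
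\[
\begin{array}{c|ccccccc}
|n|&0&1&2&3&4&5&\ge6\\\hline
\alpha_n&1&0.7862&0.3820&0.1147&0.02129&0.002442&0.000174\\
p_n&1.2&0.81&0.35&0.103&0.017&0&0\\
q_n&2\cdot10^{-5}&2\cdot10^{-5}&6\cdot10^{-4}&0.006&0.011&0.011&0.011
\end{array}
\]
Consequently,
\[
|R_j|\le\sum_n\alpha_{n-2j}B_{|n-j|}\,q_n+\sum_{|n-j|\ge3}\alpha_{n-2j}B_{|n-j|}\,p_n.
\]
The right side is below $0.001$, $0.0015$, and $0.0045$ for $j=0,1,2$. Each monomial in $R_j$ contains a tail factor, so its bound scales at least as $(2\rho)^3$. Therefore
\begin{equation}\label{eq:R}
|R_0|\le0.004\rho^2,\qquad|R_1/b|\le0.012\rho^2,\qquad|R_2/b^2|\le0.018.
\end{equation}
Below, norms of sequences are $\ell^2$ norms. We have $\|b^\lo\|\le1.24$ and $\|b^\hi\|\le0.0354$. The sum of $\alpha_n^2$ over either parity is below $1.3$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|P(a,a')\|^2\le1.3\,\|a\|^2\|a'\|^2.
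\end{equation}

\emph{Step 2: Growth.} Put $J_0=-\im N_0$ and $J_1=\im(N_1/b)$. Equations~(\ref{eq:N0}), (\ref{eq:N1}), and (\ref{eq:R}) yield
\begin{align*}
J_0&\ge\rho^2\left(2\gamma_*-0.6s^2\rho^2-4s^5|c|-2s^8|w||c|-0.004\right)\ge0.489\rho^2,\\
J_1&\ge\gamma_*-\rho^2\left(0.6s^2+2s^{10}|w||c|+0.012\right)\ge0.3-0.243\rho^2.
\end{align*}
Hence
\begin{equation}\label{eq:J}
\rho'/\rho=J_1+J_0\ge0.3,\qquad2J_1+J_0\ge0.6,\qquad3J_1+2J_0\ge0.9.
\end{equation}

\emph{Step 3: The tail.} Let $U_0=P(b^\lo,b^\lo)$, $U_1=P(b^\lo,b^\hi)$, and $U_2=P(b^\hi,b^\hi)$. Then
\[
2TT'-2J_0T^2=\im\langle U_1+U_2,U_0+2U_1+U_2\rangle=\im\left[\langle U_1,U_0\rangle+\langle U_2,U_0\rangle+\langle U_2,U_1\rangle\right].
\]
The first term is $\im\langle b^\hi,N(b^\lo)\rangle$. The table gives
\[
|N_3(b^\lo)|\le\alpha_5p_1B_2+\alpha_4p_2B_1+\alpha_3p_3+\alpha_2p_4B_1<0.0191,\qquad\sum_{j\ge4}|N_j(b^\lo)|<0.0006.
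\]
These bounds scale at least as $(2\rho)^3$, so the first term is at most $2T\cdot0.16\rho^3$. Only $|n|\le4$ contributes to the second term, and there $|(U_2)_n|\le\alpha_6\,2T^2$. Since $\sum p_n<3.8$, this term is at most $0.001\cdot2T^2$. By Eq.~(\ref{eq:CS}), the third is at most $0.058\cdot2T^2$. Thus $T'\le0.16\rho^3+(J_0+0.06)T$. At $T=0.2\rho^3$, Eq.~(\ref{eq:J}) gives
\[
(T/\rho^3)'\le0.16-(0.9-0.06)\,0.2<0.
\]

\emph{Step 4: The second harmonic.} From Eq.~(\ref{eq:N2}),
\[
iw'=F-\Lambda w+\frac{s^8P^\lo_0\bar c+R_2}{b^2},\qquad\Lambda=\frac{2N_1}b-N_0-2s^4-2(s+s^9)\rho^2-|c|^2.
\]
Here $\im\Lambda=2J_1+J_0\ge0.6$. Since $1/w_0=3+i$, expansion gives $\Lambda-F/w_0=D_0+\rho^2D_1+D_2$, with
\begin{align*}
D_0={}&4s-1-2s^4+2s^2E-(3+i)F,\\
D_1={}&2+4s^4-6s-2s^9-2s^2\bar E+4s^2w_0+8s^5\re(w_0\bar E),\\
D_2={}&\rho^2\{4s^2(w-w_0)+8s^5\re[(w-w_0)\bar E]\}-2s^2\rho^4\bar w-4s^5\rho^2c\\
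&+(4s+4s^9-4s^4-1)|c|^2+(4s^{10}E-2s^8)c^2+2R_1/b-R_0.
\end{align*}
Termwise, $|D_2|\le(0.450+0.147+0.069+0.028)\rho^2\le0.70\rho^2$. To four decimals,
\begin{align*}
D_0&=0.0344+0.2229E_1+0.1803E_2+i(-0.3820-0.1803E_1+0.2229E_2),\\
D_0+D_1/4&=-0.1387+0.0860E_1+0.1623E_2+i(-0.4202-0.1803E_1+0.4139E_2).
\end{align*}
The allowed values of $E$ form the arc from $-s+i\sqrt s$ to $i$. On it, $D_0$ lies in $[0.03,0.215]+i[-0.16,-0.09]$, and $D_0+D_1/4$ lies in $[-0.065,0.024]+i[-0.007,0.032]$. Their moduli are thus below $0.27$ and $0.08$. Convexity in $\rho^2$ gives $|\Lambda-F/w_0|\le0.27$ throughout the region. At $|w-w_0|=0.2$ we obtain
\[
|w-w_0|'\le-0.6\cdot0.2+\frac{0.27}{\sqrt{10}}+1.2\cdot0.52\,s^8+0.018<-0.003.
\]

\emph{Step 5: The phase.} The relation $H=M^2$ is unchanged on passing from $a$ to $b$. Using the expressions for $P^\lo_n$, it reads
\begin{equation}\label{eq:energy}
s^2(E_1+s)=\rho^2\Gamma,\qquad\Gamma=\tfrac12-s^4-2\re(w\bar F)+\Xi|w|^2+\Delta,
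\end{equation}
where
\begin{align*}
\Xi&=1-2s^4+2(1-s-s^9)\rho^2+(\tfrac12-s^{16})|c|^2-s^8\re[(1+2s^2\bar b^2)c^2]/|c|^2,\\
4\rho^4\Delta&=M^2-M(b^\lo)^2-H+H(b^\lo).
\end{align*}
In the region, $0.68+0.73\rho^2\le\Xi\le0.93$. To estimate $\Delta$, use Eq.~(\ref{eq:CS}) and
\[
\|U_1\|\le(\alpha_3+2B_1\alpha_2+2B_2\alpha_1)\|b^\hi\|.
\]
These give $\|2U_1+U_2\|\le0.052$, so that
\[
|H-H(b^\lo)|\le2\sum_np_nq_n+0.052^2<0.007,\qquad0\le M^2-M(b^\lo)^2<0.004.
\]
Both bounds scale at least as $(2\rho)^4$. Hence $-0.03\le\Delta\le0.05$.

Next, $|F|^2=s^4+4s^{10}+4s^7E_1\le0.179$. Also $\re F\ge0.27$ and $\im F\le0.181$, which give $\re(w\bar F)\ge\re(w_0\bar F)-0.2|F|\ge-0.022$. Completing the square for the lower bound, we find
\[
0.06<0.354-\frac{0.179}{0.68}-0.03\le\Gamma\le0.355+0.044+0.93\cdot0.52^2+0.05<0.71.
\]
Since $0.71<4s^3$, Eq.~(\ref{eq:energy}) forces $-s<E_1<0$. Together with Steps 3 and 4, this proves the trapping claim.

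At $\rho=1/2$ we have $\Xi\ge0.86$. If $E_1\le-1/2$ there, then $|F|^2\le0.11$, and
\[
\Gamma\ge0.354-\frac{0.11}{0.86}-0.03>0.19>4s^2(s-\tfrac12).
\]
This contradicts Eq.~(\ref{eq:energy}). Thus $-1/2<E_1<0$ at the exit.

\emph{Step 6: The solution.} Start with $\rho=\vartheta$, $w=w_0$, $T=0$, and $a_0=M(b)^{-1/2}$. The bounds on $\Gamma$ and the intermediate value theorem provide a phase $\theta=\theta_*+O(\vartheta^2)$ that satisfies Eq.~(\ref{eq:energy}). In the region, $|a_0|^2\ge1/1.54$, so $d\ln\rho/d\tau\ge0.19$. The solution therefore reaches $\rho=1/2$ at a finite time $\tau_\vartheta$, and Eq.~(\ref{eq:final}) holds there.

The linearization of Eq.~(\ref{eq:strip}) at ${\bf1}_0$ consists of the blocks ${\sf B}(jk_*)$. Only $j=1$ is unstable, so its propagator is bounded by $Ce^{\gamma_*\tau}$ in $Y$. Duhamel's formula and a continuity argument give
\[
\|a^\vartheta-{\bf1}_0-\vartheta e^{\gamma_*\tau}\zeta\|_Y\le C\vartheta^2e^{2\gamma_*\tau}
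\]
until $\vartheta e^{\gamma_*\tau}$ reaches a small fixed constant. From then on, $\rho$ needs only a bounded time to reach $1/2$. During that time the $Y$ norm grows by a bounded factor. This proves Eq.~(\ref{eq:apriori}).
\end{proof}

\emph{Shape of the cloud.} Put $x=r-\sqrt\kappa$ and $y=l\phi$. Stirling's formula and the log-concavity of $r^me^{-r^2/2}$ show that, in the limit (\ref{eq:limit}),
\begin{equation}\label{eq:profile}
(2\pi^3\kappa)^{1/4}e^{-i\kappa\phi}\,\iota a-a_0Z(z)V(x,y)\to0,\qquad V=\sum_jb_je^{-(x-jk_*/2)^2+ijy},
\end{equation}
uniformly in space. Lemma~\ref{lem:norm} controls the tail of the sum.

\begin{lemma}\label{lem:shape}
There is $\delta_1>0$ with the following property. If $b_0=1$, $b_j=b_{-j}$, and Eq.~(\ref{eq:final}) holds, then (i)--(iv) hold for every continuous planar order parameter $\Psi$ such that a constant multiple of $e^{-i\kappa\phi}\Psi$ is uniformly within $\delta_1$ of $V$.
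\end{lemma}

\begin{proof}
Write $k=k_*$ and $V_{\max}=\max|V|$. Separate the main part
\[
V_1=e^{-x^2}[1+se^{i\theta}\cosh(kx+iy)].
\]
The rest obeys $|V-V_1|\le\omega(x)=\sum_{|j|\ge2}B_{|j|}e^{-(x-jk/2)^2}$. This even function increases on $[0,0.8]$, and
\[
\omega(0)<0.039,\qquad\omega(0.7)<0.087,\qquad\omega(0.8)<0.1,\qquad\sup\omega<0.2.
\]
Because $k^2<2$, the function $\beta(x)=e^{-x^2}\cosh kx$ decreases in $|x|$. Its values at $0.7$ and $0.8$ are below $0.925$ and $0.887$. Finally, $\cos\theta\ge1/2$ gives $|1+se^{i\theta}|\ge\sqrt2$ and $|1-se^{i\theta}|\le\sqrt2\,s$. In particular,
\[
V_{\max}\ge1.375,\qquad V_{\max}/\sqrt2>0.972,\qquad\sqrt{0.9}\,V_{\max}>1.304.
\]

(i) On the rays $y=\pi$ modulo $2\pi$,
\[
|V|\le(\sqrt2-1)se^{-x^2}+s\beta(x)+\omega(x).
\]
This is below $0.962$ for $|x|\le0.7$ and below $0.93$ elsewhere.

(ii) Each period $|y|<\pi$ contains a point where $|V|=V_{\max}$. We show that every point of this period with $|V|\ge\sqrt{0.9}\,V_{\max}$ can be joined to $(0,0)$ within the half-maximum set.

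Such a point has $|x|<0.7$. Indeed, $|V|\le e^{-x^2}+s\beta+\omega<1.29$ both for $0.7\le|x|\le0.8$ and for $|x|\ge0.8$. Next,
\[
e^{2x^2}|V_1|^2=1+s^2\sinh^2kx+A_1\cos y+A_2\sin y+s^2\cos^2y,
\]
where $A_1=2s\cos\theta\cosh kx\ge s\cosh kx$ and $|A_2|\le\sqrt3\,s|\sinh kx|$. If $\cos y\le0$, the right side is at most $(1+s|\sinh kx|)^2\le(1+s^2)\cosh^2kx$. Then $|V|\le1.176+0.087<1.29$. So the point also has $|y|<\pi/2$.

On $|y|<\pi/2$, $|V_1|$ is unimodal in $y$. To see this, assume by symmetry that $A_2\ge0$. The derivative of the last display is positive for $y<0$. For $y>0$ it has the sign of the decreasing function $A_2/\sin y-A_1/\cos y-2s^2$.

The value of $e^{2x^2}|V_1|^2$ at $y=0$ is at least $2$. Since $\cosh kx\le1.51$, its maximum over $y$ exceeds this value by at most
\[
\sqrt{A_1^2+A_2^2}-A_1\le s\left(\sqrt{4\cosh^2kx-3}-\cosh kx\right)<0.6.
\]
Thus $|V_1(x,0)|\ge0.877\,|V_1(x,y)|$. Moreover, $|V_1(x,0)|=\beta(x)\,|1/\cosh kx+se^{i\theta}|$ decreases in $|x|$. Along the two straight segments from $(x,y)$ to $(x,0)$ to $(0,0)$, we therefore have
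\[
|V|\ge0.877\left(\sqrt{0.9}\,V_{\max}-0.087\right)-0.087>V_{\max}/\sqrt2+0.005.
\]

(iii) Write $V=e^{-x^2}G(e^{kx+iy})$, with $G(\varsigma)=\sum_jb_js^{j^2}\varsigma^j$. For $x\ge x_0\ge0$, integration of $\partial_xG$ gives
\[
|V(x,y)|\le|V(x_0,y)|+s\beta(x)+\omega(x)\le|V(x_0,y)|+0.82.
\]
The same bound holds for $x\le x_0\le0$. A zero of $\Psi$ is therefore joined, at a density below $n_{\max}/2$, either to infinity or to the trap center. The center is joined to infinity by the rays in (i).

(iv) On $|\varsigma|=1$ we have $|G-1|\le s+0.039<1$. On $|\varsigma|=6$, the term $sb_1\varsigma$ has modulus $3s>1.85$. All the other terms together are bounded by
\[
1+\frac s{12}+0.13s^4(6^2+6^{-2})+0.025\sum_{j\ge3}s^{j^2}(6^j+6^{-j})<1.83.
\]
By the argument principle, $G$ has exactly one zero in $1<|\varsigma|<6$, and it is simple. Since $G(1/\varsigma)=G(\varsigma)$, the same is true in $1/6<|\varsigma|<1$. Each of these zeros occurs $l$ times around the ring and has winding number one.

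The inequalities for (i)--(iii) have uniform margins, so they survive a small uniform perturbation. The sequences satisfying Eq.~(\ref{eq:final}) form a compact set in the product topology, on which $G$ depends continuously. Hence one $\delta_1$ also preserves the disks in (iv), their winding numbers, and the absence of other zeros in the annulus.
\end{proof}

\begin{proof}[Proof of the theorem]
The condition $g\le g_0\sqrt\kappa$ makes $\epsilon$ small. Part (A) then follows from Lemma~\ref{lem:spec} and the uniqueness of the maximum of $\gamma(k)$.

For (B), put $\gamma=\gamma_l$ and $\gamma_1=3\gamma_*/2$. We may assume that $\gamma\ge7\gamma_*/8$ and that $\|e^{\tau{\cal L}}\|\le Ce^{\gamma_1\tau}$ on $X$. In both cases (a) and (b), Lemma~\ref{lem:spec} gives
\[
e^{\tau{\cal L}}\chi_0=Ae^{\gamma\tau}[\xi_\tau+o(1)]\qquad(\tau\to\infty),
\]
with $A>0$. Here $\xi_\tau$ is a rotated copy of $\xi$, because changing the phase of $(u,v)$ amounts to a rotation that fixes $\Phi$ up to a global phase. The excluded subspace in (b) is the one on which the complex amplitude of the dominant mode vanishes.

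We first pass through the linear stage. Let $\chi=\psi-\Phi$, $\Theta(\tau)=\eta Ae^{\gamma\tau}$, and $\mu(\tau)=1+\|e^{\tau{\cal L}}\chi_0\|/(Ae^{\gamma\tau})$. The function $\mu$ is bounded, and $\limsup\mu\le C$ independently of $\chi_0$. As long as $\|\chi\|\le\mu\Theta\le1$, Lemma~\ref{lem:norm} gives
\[
\|\chi-\eta e^{\tau{\cal L}}\chi_0\|\le C\Theta^2\int_0^\tau e^{-(2\gamma-\gamma_1)(\tau-\tau')}\mu(\tau')^2\,d\tau'.
\]
After a time that does not depend on $\eta$, both $\mu$ and the integral are at most $C$. Before that time, $\Theta\to0$ as $\eta\to0$. The continuity argument therefore closes up to $\Theta=\vartheta$, for any $\vartheta$ below a constant independent of $\chi_0$, $\kappa$, and $g$. Reset the clock at this instant and rotate. For sufficiently small $\eta$,
\begin{equation}\label{eq:entry}
\|\psi(0)-\Phi-\vartheta\xi\|\le C\vartheta^2.
\end{equation}

Now let $\psi^\vartheta$ be the GP solution with initial value $\iota a^\vartheta(0)$. Fix $\vartheta$ and go sufficiently far along the limit (\ref{eq:limit}). Lemmas~\ref{lem:approx}--\ref{lem:trap} and Eqs.~(\ref{eq:Phi}) and (\ref{eq:entry}) then give, for $\tau\le\tau_\vartheta$,
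\[
\|\psi^\vartheta-\iota a^\vartheta\|\le\vartheta,\qquad\|\psi^\vartheta-\Phi\|\le C\vartheta e^{\gamma_*\tau},\qquad\|\psi(0)-\psi^\vartheta(0)\|\le C\vartheta^2.
\]
While the distance ${\cal E}=\|\psi-\psi^\vartheta\|$ is at most one, it satisfies
\[
{\cal E}(\tau)\le C\vartheta^2e^{\gamma_1\tau}+C\int_0^\tau e^{\gamma_1(\tau-\tau')}\left[\vartheta e^{\gamma_*\tau'}+{\cal E}(\tau')\right]{\cal E}(\tau')\,d\tau'.
\]
By Eq.~(\ref{eq:apriori}), the integral of $\vartheta e^{\gamma_*\tau}$ up to $\tau_\vartheta$ is bounded independently of $\vartheta$. Gronwall's inequality and continuity yield ${\cal E}\le C\vartheta^2e^{\gamma_1\tau}$. Hence
\[
\|\psi(\tau_\vartheta)-\iota a^\vartheta(\tau_\vartheta)\|\le C\vartheta^{1/2}.
\]

Choose $\vartheta$ so that this error is small compared with $\delta_1$. Then choose $\delta_0$, $\kappa_0$, and $g_0$ so that the preceding estimates hold and the error in Eq.~(\ref{eq:profile}) is equally small. Finally, take $\eta$ small. Lemmas~\ref{lem:norm} and \ref{lem:shape} prove (i)--(iv). In three dimensions they do so in all the stated planes, since $Z$ is bounded below there. Statement (v) follows from $|a_0|^2\le(1+2|b_1|^2)^{-1}=2/3$.
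\end{proof}

\section{\label{sc:discussion}Discussion}

We have shown that the relation between the fragment number and the Bogoliubov quantum number, found numerically in Ref.~\cite{KM}, is a consequence of the GP equation for giant vortices with small $g/\sqrt\kappa$. It holds for arbitrarily many fragments and for noise without any symmetry. Counting the fragments produced by weak noise thus also measures the winding number, through $\kappa\sim l^2/(4\ln\varphi)$.

The stage reached is strongly nonlinear. The two first sidebands together hold half as many atoms as remain in the initial state. R\"abin\"a \emph{et al.}~\cite{Rabina} count a vortex as split when $|\int e^{il\phi}|\Psi|^2|$ exceeds $0.1$. For our final profile this quantity is $\alpha_1|\sum_ja_{j+1}\bar a_j|$, which is above $0.18$ by Eq.~(\ref{eq:final}) and $T\le0.025$.

In three dimensions, the order parameter at this stage is uniformly close to a planar pattern times the axial ground state. The vortices next to the ring therefore do not intertwine in the central part of the cloud, whatever the fixed aspect ratio. This answers a question of Ref.~\cite{KM} in the present regime. It is compatible with the intertwining found in Ref.~\cite{Rabina} at stronger effective coupling.

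The theorem has three limitations. First, the constants $\kappa_0$, $g_0$, and $\delta_0$ are not evaluated, and the admissible noise amplitude depends on $\kappa$, $g$, and $\chi_0$. We therefore make no claim about the particular parameter values simulated in Ref.~\cite{KM}. Second, the fragments are shown to be resolved at half maximum at one time, and their later evolution is not controlled. Third, we locate only the $2l$ vortices nearest to the ring. We have not proved that the remaining vortices line up with them into sheets, which would require lower bounds on the higher harmonics in addition to the upper bounds obtained here.

\end{document}
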